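\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Capelli}{\operatorname{Cap}}
\newcommand{\Inv}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\begin{frontmatter}
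\title{Noncommutative Polynomials without Values of Small Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  This paper studies the least rank $r_f(n)$ of a value of a
  noncommutative polynomial $f$ on $n\times n$ matrices over an
  algebraically closed field. Vol\v{c}i\v{c} asked whether
  $r_f(n)\le 1$ as soon as $f$ is not constant on matrices of that
  size. We answer this in the negative over every such field and for
  every $n\ge 3$: the values of $r_f(n)$ that occur are precisely
  $0,\ldots,n-1$. In positive characteristic we prove that the failure
  can persist over an arbitrarily long range of sizes. For every $N$
  there is a polynomial in two variables that is not constant on
  $2\times 2$ matrices and satisfies $r_f(n)=\lceil n/2\rceil$ for all
  $n\le N$, which is the largest value that direct sums allow. This
  polynomial is homogeneous up to a constant term. In contrast, a
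  polynomial of that shape which is not constant on \emph{triangular}
  $2\times 2$ matrices has a value of rank at most one in every size
  and every characteristic.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A non-constant commutative polynomial over an algebraically closed
field $k$ has a zero. For noncommutative polynomials evaluated on
matrices this is false: the values of $1+xy-yx$ on $n\times n$ matrices
have trace $n$, so in characteristic zero none of them vanishes.
However, this polynomial misses zero as narrowly as possible. In every
size it has values of rank one, attained at the Calogero--Moser
pairs~\cite{wilson}. One is thus led to the \emph{minimal rank}
\[
  r_f(n)=\min\{\rk f(X)\mid X\in M_n(k)^d\}
\]
of a polynomial $f\in k\langle x_1,\ldots,x_d\rangle$. Makar-Limanov
conjectured that $r_f(n)/n$ becomes arbitrarily small for every
non-constant $f$; see Yan, Shen and Yang~\cite{ysy} for a recent proof
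of this asymptotic statement. Vol\v{c}i\v{c}~\cite[Section~6]{volcic}
raised a much sharper question, which is recorded in~\cite{ysy} as a
separate problem:
\begin{quote}
  \emph{Is $r_f(n)\le 1$ whenever $f$ is not constant on $M_n(k)^d$?}
\end{quote}

We show that the answer is negative. First, we determine all
possibilities at a single size: over every algebraically closed field,
the minimal rank of a polynomial that is not constant on $n\times n$
matrices can be any of the numbers $0,\ldots,n-1$, and no other
(Theorem~\ref{thm:single}). So the question has a positive answer
precisely for $n\le 2$.

The polynomials in this first construction are constant on all matrices
of size less than $n$. One might therefore hope that the failure is
confined to the sizes at which $f$ has only just become non-constant,
and that rank one is reached soon afterwards. Our second result rules
this out in positive characteristic. For every $N$ we construct a
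homogeneous polynomial $g$ in two variables, not constant on
$2\times 2$ matrices, such that
\[
  r_{g-\alpha}(n)=\lceil n/2\rceil
  \qquad\text{for all $n\le N$ and all $\alpha\in k\setminus\{0\}$}
\]
(Theorem~\ref{thm:range}). In other words, up to size $N$ no choice of
matrices does better than a direct sum of blocks of size at most two.
The construction proceeds one size at a time. An eigenvalue that
accounts for more than half of the spectrum is unique, and so it is a
function of the arguments. After a Frobenius twist this function is the
value of a central polynomial, which we can subtract without disturbing
the smaller sizes.

Finally, we show that the hypothesis on $2\times 2$ matrices is at the
borderline. If a homogeneous polynomial $g$ is not constant on
\emph{upper triangular} $2\times 2$ matrices, then
$r_{g-\alpha}(n)\le 1$ for all $n$ and $\alpha$
(Theorem~\ref{thm:triangular}).

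Two related questions are not settled here. We do not know whether
Theorem~\ref{thm:range} holds in characteristic zero, nor whether every
fixed non-constant $f$ satisfies $r_f(n)\le 1$ for all sufficiently
large~$n$.

\paragraph{Related Work}
The result of~\cite{ysy} concerns a fixed polynomial and growing
matrices, whereas our polynomials depend on the range of sizes. The
device of multiplying by a central polynomial in order to remove
matrices from an image is known from the study of images of
polynomials, see e.g.~Kanel-Belov, Malev and Rowen~\cite{kmr}.
Theorem~\ref{thm:single} is a short application of that device with
Formanek's central polynomial~\cite{formanek}. The proof of
Theorem~\ref{thm:range} uses Razmyslov's observation that alternating
polynomials absorb coefficients of characteristic polynomials
(see~\cite{razmyslov,rowen}), Donkin's description of matrix
invariants~\cite{donkin}, and a standard fact about injective finite
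morphisms in positive characteristic, which also underlies the theory
of separating invariants~\cite{derksenkemper}.
Theorem~\ref{thm:triangular} extends the classical construction of
Calogero--Moser pairs~\cite{wilson} by a perturbation argument.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} collects the facts on minimal ranks, central
polynomials and invariants that we need. Section~\ref{sec:single}
answers Vol\v{c}i\v{c}'s question, and Section~\ref{sec:range} treats
long ranges of sizes. Section~\ref{sec:triangular} contains the
positive result, and Section~\ref{sec:con} lists the remaining
problems.

\section{Preliminaries and Notation}
\label{sec:prelim}

\begin{assumption}
  The field $k$ is algebraically closed. Its characteristic is
  arbitrary, except in Section~\ref{sec:range}.
\end{assumption}

We write $M_n$ for $M_n(k)$. Polynomials are noncommutative unless we
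say otherwise, and a constant term $\alpha$ is evaluated as $\alpha I$.
We say that $f$ is \emph{constant} (or \emph{zero}) \emph{on $M_n$} if
the induced map $M_n^d\to M_n$ is so. By the \emph{multiplicity} of an
eigenvalue we always mean its algebraic multiplicity.

\subsection{Minimal Ranks}

Evaluation commutes with conjugation and with direct sums. The latter
gives
\begin{equation}\label{eq:subadd}
  r_f(m+n)\le r_f(m)+r_f(n).
\end{equation}
Recall Amitsur's theorem that the algebra of generic $n\times n$
matrices is a domain whose ring of central fractions is a division
algebra (see~\cite{rowen}). We use it in the following form: a
polynomial which is not zero on $M_n$ has an invertible value
on~$M_n$.

\begin{lemma}\label{lem:upper}
  If $f$ is not constant on $M_m$, then
  $r_f(n)\le n-\lfloor n/m\rfloor$ for all $n$.
\end{lemma}
\begin{proof}
  Among the homogeneous components of $f$ that are not zero on $M_m$,
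  let $f_e$ be the one of largest degree $e$. Then $e\ge 1$. Choose
  $X\in M_m^d$ such that $f_e(X)$ is invertible. The polynomial
  $\det f(tX)\in k[t]$ has degree $me$, and hence a root. Thus
  $r_f(m)\le m-1$. Now use~\eqref{eq:subadd} with
  $\lfloor n/m\rfloor$ blocks of size $m$ and the remaining blocks of
  size one.
\end{proof}

\subsection{Formanek's Polynomial}

We need a two-variable version of Formanek's central
polynomial~\cite{formanek}. For $n\ge 2$ expand the commutative
polynomial
\[
  \varphi(t_0,\ldots,t_n)
  =\prod_{0<i<n}(t_0-t_i)(t_n-t_i)\prod_{0<i<j<n}(t_i-t_j)^2
  =\sum_{\nu}\varphi_\nu\, t_0^{\nu_0}\cdots t_n^{\nu_n},
\]
and put
\[
  c_n(x,y)=\sum_\nu \varphi_\nu\,
  x^{\nu_0}\,y\,x^{\nu_1}\,y\cdots y\,x^{\nu_n}.
\]
This polynomial is homogeneous of degree $n^2$. For example,
$c_2=-(xy-yx)^2$.

\begin{lemma}\label{lem:formanek}
  There is a polynomial function $\gamma_n\colon M_n^2\to k$ with
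  $c_n(X,Y)=\gamma_n(X,Y)\,I$ for all $X,Y\in M_n$. It has the
  following properties.
  \begin{enumerate}
  \item[\textup{(1)}] If $X$ is diagonal with distinct diagonal
    entries, then $\gamma_n(X,Y)=1$ for some $Y$.
  \item[\textup{(2)}] If $X$ has an eigenspace of dimension at least
    two, then $\gamma_n(X,Y)=0$ for all $Y$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $X=\diag(\lambda_1,\ldots,\lambda_n)$. The entry of $c_n(X,Y)$ at
  $(i_0,i_n)$ is
  \[
    \sum_{i_1,\ldots,i_{n-1}}
    \varphi(\lambda_{i_0},\ldots,\lambda_{i_n})\,
    Y_{i_0i_1}\cdots Y_{i_{n-1}i_n}.
  \]
  A summand vanishes unless $i_1,\ldots,i_{n-1}$ are distinct and
  differ from both $i_0$ and $i_n$. In that case $i_0=i_n$, and the
  indices run through an $n$-cycle. Therefore
  \begin{equation}\label{eq:formanek}
    c_n(X,Y)=\prod_{i<j}(\lambda_i-\lambda_j)^2\cdot
    \Big(\sum_{\pi}\prod_{i=1}^n Y_{i,\pi(i)}\Big)\cdot I,
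  \end{equation}
  where $\pi$ ranges over the $n$-cycles on $\{1,\ldots,n\}$. Since
  diagonalizable matrices are Zariski dense, all values of $c_n$ on
  $M_n$ are scalar. For~(1), take the matrix of an $n$-cycle and
  rescale one of its non-zero entries.

  For~(2) we may assume, after conjugation, that
  \[
    X=\begin{pmatrix}\lambda I_2&B\\0&X'\end{pmatrix}.
  \]
  If $X'$ has $n-2$ distinct eigenvalues, all different from $\lambda$,
  then $X$ is diagonalizable and has a repeated eigenvalue, so
  $\gamma_n(X,Y)=0$ by~\eqref{eq:formanek}. These $X'$ are dense in
  $M_{n-2}$, whence the same holds for all~$X'$.
\end{proof}

\subsection{Invariants of Pairs of Matrices}

Let $\Inv_n$ be the algebra of polynomial functions $M_n^2\to k$ that
are invariant under simultaneous conjugation. We use two published
results about it.

\begin{theorem}\label{thm:invariants}
  In every characteristic the following hold.
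  \begin{enumerate}
  \item[\textup{(1)}] \textup{(Donkin~\cite{donkin})} The $k$-algebra
    $\Inv_n$ is generated by the coefficients of $\det(I+t\,u(X,Y))$,
    where $u$ ranges over the words in $x$ and $y$.
  \item[\textup{(2)}] \textup{(\cite[Chapter~1 and its appendix]{git})}
    The $k$-algebra $\Inv_n$ is finitely generated, and every
    $k$-algebra homomorphism $\Inv_n\to k$ is the evaluation at some
    pair of matrices.
  \end{enumerate}
\end{theorem}

A pair in $M_n^2$ is \emph{reducible} if its two matrices have a common
invariant subspace other than $0$ and $k^n$. By Burnside's theorem,
evaluation at an irreducible pair is a surjection
$k\langle x,y\rangle\to M_n$.

\section{Minimal Ranks at a Single Size}
\label{sec:single}

The non-zero values of $c_nx$ on $M_n$ have only one-dimensional
eigenspaces. This gives complete control over the kernels of
polynomials in $c_nx$.

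\begin{theorem}\label{thm:single}
  Let $n\ge 2$. A number $r$ is of the form $r_f(n)$ for a polynomial
  $f$ that is not constant on $M_n$ if and only if $0\le r\le n-1$.
  Two variables suffice for every such~$r$.
\end{theorem}
\begin{proof}
  Necessity is Lemma~\ref{lem:upper}. For the converse put $s=n-r\ge1$,
  choose distinct non-zero $\alpha_1,\ldots,\alpha_n\in k$, and let
  \[
    f=\prod_{j=1}^{s}\big(c_n(x,y)\,x-\alpha_j\big).
  \]
  Given $X,Y\in M_n$, write $\gamma=\gamma_n(X,Y)$, so that
  $f(X,Y)=\prod_{j\le s}(\gamma X-\alpha_jI)$. If $\gamma=0$, this
  matrix is invertible. If $\gamma\ne 0$, its kernel is the direct sum
  of the $s$ spaces $\ker(\gamma X-\alpha_jI)$, each of which has
  dimension at most one by Lemma~\ref{lem:formanek}(2). Hence
  $r_f(n)\ge n-s=r$.

  Now let $X=\diag(\alpha_1,\ldots,\alpha_n)$ and choose $Y$ with
  $\gamma=1$. Then $f(X,Y)$ has rank $r$. Since this value is singular
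  and $f(0,0)$ is invertible, $f$ is not constant on~$M_n$.
\end{proof}

\begin{corollary}\label{cor:answer}
  Over every algebraically closed field, Vol\v{c}i\v{c}'s question has
  a positive answer for $n\le 2$ and a negative answer for every
  $n\ge 3$.
\end{corollary}

\begin{example}
  The case $s=1$ and $\alpha_1=1$ gives $f=c_nx-1$, a polynomial of
  degree $n^2+1$ with integer coefficients. All its values on $M_n$
  have rank $n$ or $n-1$, and both ranks occur. In particular,
  $c_3x-1$ is a counterexample of degree~$10$.
\end{example}

\section{Minimal Ranks on a Range of Sizes}
\label{sec:range}

The proof of Theorem~\ref{thm:single} gives no information about
matrices of size greater than $n$, since $c_n$ is not central on them.
We now control many sizes at once.

\begin{assumption}
  In this section $k$ has characteristic $p>0$.
\end{assumption}

We first show that an integral function with a well-defined value at
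every point is regular up to a power of $p$. Next we turn invariants
into values of polynomials, again up to a power of $p$. The two facts
are then combined in an induction on the size.

\subsection{Functions that are Regular up to Frobenius}

The following lemma is standard; we include a proof for completeness.

\begin{lemma}\label{lem:frobenius}
  Let $S\subseteq S[h]$ be finitely generated commutative $k$-algebras
  with $h$ integral over $S$. Suppose that any two $k$-algebra
  homomorphisms $S[h]\to k$ which agree on $S$ are equal. Then
  $h^q\in S$ for some power $q$ of~$p$.
\end{lemma}
\begin{proof}
  Put $h_e=h^{p^e}$ and $S_e=S[h_e]$. The $S_e$ form a descending chain
  of finitely generated $S$-modules containing $S$. Every homomorphism
  $S_e\to k$ extends to the integral extension $S[h]$, and is therefore
  determined by its restriction to $S$. It follows that
  $h_e\otimes 1-1\otimes h_e$ is sent to zero by every $k$-algebra
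  homomorphism $S_e\otimes_SS_e\to k$. By the Nullstellensatz this
  element is nilpotent. So for every $e$ we have
  \begin{equation}\label{eq:tensor}
    h_{e'}\otimes 1=1\otimes h_{e'}\quad\text{in }S_e\otimes_SS_e
    \qquad\text{for all sufficiently large $e'$.}
  \end{equation}

  The supports of the $S$-modules $S_e/S$ form a descending chain of
  closed sets, which is eventually constant. It suffices to show that
  its eventual value is empty. Suppose not, and let $\fp$ be a minimal
  prime in it. For large $e$ the modules $(S_e/S)_\fp$ are non-zero and
  of finite length. Hence we can fix $e$ such that $T=(S_e)_\fp$ equals
  $(S_{e'})_\fp$ for all $e'\ge e$, and $T\ne S_\fp$.

  Let $\kappa$ be the residue field of $S_\fp$, let $\bar T=T/\fp T$,
  and choose $e'\ge e$ as in~\eqref{eq:tensor}. The image $b$ of
  $h_{e'}$ in $\bar T$ satisfies $b\otimes 1=1\otimes b$ in
  $\bar T\otimes_\kappa\bar T$. Since $\kappa$ is a field, this forces
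  $b\in\kappa\cdot 1$. But $b$ generates the $\kappa$-algebra $\bar T$,
  so $T=S_\fp+\fp T$. Nakayama's lemma yields $T=S_\fp$, a
  contradiction.
\end{proof}

\subsection{From Invariants to Polynomials}

Fix $n\ge 2$ and put $m=n^2$. The \emph{Capelli polynomial} is
\[
  \Capelli(a_1,\ldots,a_m;b_0,\ldots,b_m)
  =\sum_{\sigma\in S_m}\sgn(\sigma)\,
  b_0\,a_{\sigma(1)}\,b_1\cdots a_{\sigma(m)}\,b_m.
\]

\begin{notation}\label{not:conductor}
  Let $\fa$ be the linear span of all values of $\Capelli$ with
  arguments in $k\langle x,y\rangle$. This is a two-sided ideal. Its
  elements are zero on $M_l$ for all $l<n$, because $\Capelli$ is
  alternating in $n^2>l^2$ arguments. Put
  \[
    \fc=\{\,\beta\in\Inv_n\mid
    \text{some $z\in\fa$ satisfies $z(X,Y)=\beta(X,Y)\,I$ on $M_n^2$}\,\}.
  \]
  The set $\fc$ is closed under sums and products. We denote by $Q$ the
  affine variety of $k$-algebra homomorphisms $\Inv_n\to k$, and by
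  $Z\subseteq Q$ the set of common zeros of~$\fc$.
\end{notation}

\begin{lemma}\label{lem:reducible}
  Every point of $Z$ is the evaluation at a reducible pair.
\end{lemma}
\begin{proof}
  By Theorem~\ref{thm:invariants}(2) it suffices to find, for a given
  irreducible pair $(X,Y)$, an element of $\fc$ that does not vanish
  at $(X,Y)$.

  The polynomial $\Capelli$ is not zero on $M_n$. Indeed, let
  $a_l=E_{i_lj_l}$, $1\le l\le m$, be a list of all matrix units, and
  put $b_0=E_{1i_1}$, $b_m=E_{j_m1}$ and $b_l=E_{j_li_{l+1}}$ for
  $0<l<m$. Then only $\sigma=\mathrm{id}$ contributes, and the value is
  $E_{11}$. By Burnside's theorem, evaluation at $(X,Y)$ therefore maps
  $\fa$ onto a non-zero ideal of $M_n$, that is, onto $M_n$.

  By Lemma~\ref{lem:formanek}(1) we can thus choose $u,v\in\fa$ with
  $\gamma_n(u(X,Y),v(X,Y))=1$. The polynomial $z=c_n(u,v)$ lies in
  $\fa$ since $c_n$ has no constant term, and all its values on $M_n$
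  are scalar. The corresponding scalar function is invariant under
  conjugation, so it belongs to $\fc$, and its value at $(X,Y)$
  is~$1$.
\end{proof}

\begin{lemma}\label{lem:absorb}
  If $\beta\in\Inv_n$ vanishes on $Z$, then $\beta^q\in\fc$ for some
  power $q$ of~$p$.
\end{lemma}
\begin{proof}
  Write $n=q_0n_0$, where $q_0$ is a power of $p$ and $p\nmid n_0$. Let
  $\bar\fa$ be the space of maps $M_n^2\to M_n$ induced by elements of
  $\fa$, and consider the $k$-subalgebra
  \[
    \mathcal S=\{\,\delta\in\Inv_n\mid
    \delta\cdot\bar\fa\subseteq\bar\fa\,\}.
  \]
  Clearly $\mathcal S\cdot\fc\subseteq\fc$. We claim that
  $\delta^{q_0}\in\mathcal S$ for every $\delta\in\Inv_n$.

  Let $u$ be a word and put $D=\det(I+t\,u(X,Y))\in\Inv_n[t]$. Left
  multiplication by $I+t\,u(X,Y)$ is a linear map on the
  $m$-dimensional space $M_n$ with determinant $D^n$. Since $\Capelli$
  is multilinear and alternating in its first $m$ arguments, the
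  identity
  \[
    \Capelli\big((1+tu)a_1,\ldots,(1+tu)a_m;b_0,\ldots,b_m\big)
    =D^n\cdot\Capelli(a_1,\ldots,a_m;b_0,\ldots,b_m)
  \]
  holds on $M_n^2$ for all $a_i,b_i\in k\langle x,y\rangle$. On the
  left, the coefficient of each power of $t$ lies in $\bar\fa$. Hence
  $D^n\in\mathcal S[t]$.

  Write $D^{q_0}=1+\sum_{j\ge1}e_jt^j$. The coefficient of $t^j$ in
  $D^n=(D^{q_0})^{n_0}$ is the sum of $n_0e_j$ and a polynomial in
  $e_1,\ldots,e_{j-1}$. As $n_0\neq0$ in $k$, induction on $j$ gives
  $e_j\in\mathcal S$. Among the $e_j$ are the $q_0$-th powers of all
  non-constant coefficients of $D$. Since raising to the power $q_0$ is
  a ring homomorphism, the claim follows from
  Theorem~\ref{thm:invariants}(1).

  Now let $\beta$ vanish on $Z$. By the Nullstellensatz there is a
  power $q_1$ of $p$ such that $\beta^{q_1}=\sum_i\delta_i\beta_i$ with
  $\delta_i\in\Inv_n$ and $\beta_i\in\fc$. Then
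  \[
    \beta^{q_1q_0}=\sum_i\delta_i^{q_0}\beta_i^{q_0}\in\fc.\qedhere
  \]
\end{proof}

\subsection{Balanced Polynomials}

\begin{definition}
  A \emph{majority eigenvalue} of a matrix in $M_n$ is an eigenvalue of
  multiplicity greater than $n/2$. A polynomial is \emph{balanced at
  $n$} if none of its values on $M_n$ has a non-zero majority
  eigenvalue.
\end{definition}

A matrix has at most one majority eigenvalue. The next proposition says
that this eigenvalue can be computed, up to Frobenius, by a central
polynomial.

\begin{proposition}\label{prop:majority}
  Let $n\ge 2$, and let $g\in k\langle x,y\rangle$ be homogeneous of
  degree $e\ge1$ and balanced at $1,\ldots,n-1$. Then there are a power
  $q$ of $p$ and a homogeneous polynomial $z$ of degree $qe$
  \textup{(}possibly zero\textup{)} such that
  \begin{enumerate}
  \item[\textup{(1)}] $z$ is zero on $M_l$ for all $l<n$;
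  \item[\textup{(2)}] all values of $z$ on $M_n$ are scalar;
  \item[\textup{(3)}] if $X,Y\in M_n$ and $g(X,Y)$ has the majority
    eigenvalue $\lambda$, then $z(X,Y)=\lambda^qI$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $\chi=\det(tI-g(X,Y))\in\Inv_n[t]$, and write $\chi_\xi\in k[t]$
  for its image under $\xi\in Q$. Put $s=\lfloor n/2\rfloor+1$ and
  \[
    \Gamma=\{(\xi,\lambda)\in Q\times k\mid
    (t-\lambda)^s\text{ divides }\chi_\xi\}\ \cup\ (Z\times\{0\}).
  \]
  This set is Zariski closed, because the remainder of $\chi_\xi$ on
  division by $(t-\lambda)^s$ depends polynomially on $(\xi,\lambda)$.

  We show that the projection $\Gamma\to Q$ is injective. A polynomial
  of degree $n$ has at most one root of multiplicity at least $s$. So
  we only need to check that for $\xi\in Z$ such a root is zero. By
  Lemma~\ref{lem:reducible}, $\xi$ is the evaluation at a pair in block
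  triangular form, with diagonal blocks of sizes $n_1,n_2<n$. Thus
  $\chi_\xi$ is the product of the characteristic polynomials of a
  value of $g$ on $M_{n_1}$ and a value of $g$ on $M_{n_2}$. Since $g$
  is balanced at $n_1$ and $n_2$, every non-zero root of $\chi_\xi$ has
  multiplicity at most $n_1/2+n_2/2<s$.

  The coordinate ring of $\Gamma$ is $S[h]$, where $S$ is the image of
  $\Inv_n$ and $h(\xi,\lambda)=\lambda$. The element $h$ is integral
  over $S$ because $h\cdot\chi(h)=0$ on $\Gamma$. By injectivity of the
  projection, Lemma~\ref{lem:frobenius} applies. It yields a power $q$
  of $p$ and $\beta\in\Inv_n$ with
  \[
    \beta(\xi)=\lambda^q\qquad\text{for all }(\xi,\lambda)\in\Gamma.
  \]
  In particular $\beta$ vanishes on $Z$. By Lemma~\ref{lem:absorb} we
  may assume $\beta\in\fc$, after replacing $\beta$ by $\beta^{q'}$ and
  $q$ by $qq'$ for a suitable power $q'$ of $p$. Choose $z\in\fa$ that
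  induces $\beta\cdot I$ on $M_n^2$. Then $z$ satisfies (1)--(3).

  Finally, replace $z$ by its homogeneous component of degree $qe$.
  Comparing coefficients of $t$ in $z(tX,tY)$ shows that (1) and~(2)
  are preserved. So is~(3): if $g(X,Y)$ has the majority eigenvalue
  $\lambda$, then $g(tX,tY)$ has the majority eigenvalue $t^e\lambda$,
  and hence the original $z$ satisfies $z(tX,tY)=t^{qe}\lambda^qI$ for
  all $t\in k$.
\end{proof}

\begin{theorem}\label{thm:range}
  Let $k$ have positive characteristic. For every $N$ there is a
  homogeneous polynomial $g\in k\langle x,y\rangle$ which is not
  constant on $M_n$ for any $n\ge 2$ and satisfies
  \[
    r_{g-\alpha}(n)=\lceil n/2\rceil
    \qquad\text{for all $1\le n\le N$ and all $\alpha\in k\setminus\{0\}$.}
  \]
\end{theorem}
\begin{proof}
  Fix the pair
  \[
    X_0=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
    Y_0=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
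  \]
  We construct homogeneous polynomials $g_1,g_2,\ldots$ of positive
  degree such that $g_n$ is balanced at $1,\ldots,n$ and $g_n(X_0,Y_0)$
  has two distinct eigenvalues.

  Put $g_1=c_2x=-(xy-yx)^2x$. This polynomial is zero on $M_1$, and
  $g_1(X_0,Y_0)=X_0$ by~\eqref{eq:formanek}. For $n\ge 2$ apply
  Proposition~\ref{prop:majority} to $g_{n-1}$ and put
  \[
    g_n=g_{n-1}^{\,q}-z.
  \]
  This polynomial is homogeneous. Let $(X,Y)$ be a pair of size
  $l\le n$. Then $z(X,Y)=\beta I$ for some $\beta\in k$, and $\beta=0$
  if $l<n$. The eigenvalues of $g_n(X,Y)$ arise from those of
  $g_{n-1}(X,Y)$ by the map
  \[
    \mu\longmapsto\mu^q-\beta.
  \]
  This map is injective because $q$ is a power of the characteristic,
  and so it preserves multiplicities. In particular, $g_n(X_0,Y_0)$
  still has two distinct eigenvalues. Moreover, a majority eigenvalue
  of $g_n(X,Y)$ has the form $\lambda^q-\beta$ for a majority
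  eigenvalue $\lambda$ of $g_{n-1}(X,Y)$. For $l<n$ we have
  $\lambda=\beta=0$, and for $l=n$ we have $\beta=\lambda^q$. Hence
  $g_n$ is balanced at $1,\ldots,n$.

  Let $g=g_N$. Since $g(0,0)=0$ and $g(X_0,Y_0)\ne 0$, padding with
  zeros shows that $g$ is not constant on $M_n$ for $n\ge 2$. Let
  $\alpha\ne 0$ and $n\le N$. For $X,Y\in M_n$, the dimension of
  $\ker(g(X,Y)-\alpha I)$ is at most the multiplicity of $\alpha$,
  which is at most $\lfloor n/2\rfloor$. Thus
  $r_{g-\alpha}(n)\ge\lceil n/2\rceil$. The reverse inequality is
  Lemma~\ref{lem:upper} with $m=2$.
\end{proof}

\begin{corollary}
  In positive characteristic, for every $n$ the maximum of $r_f(n)$
  over all polynomials $f$ that are not constant on $M_2$ equals
  $\lceil n/2\rceil$. In particular, there is no function $\psi$ such
  that $r_f(n)\le 1$ holds whenever $f$ is not constant on $M_m$ and
  $n\ge\psi(m)$.
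\end{corollary}

\begin{remark}
  The characteristic is used twice. Passing to a power makes the
  majority eigenvalue the value of a central polynomial, and for a
  power of $p$ this passage merges no eigenvalues. In characteristic
  zero no polynomial map $k\to k$ of degree greater than one is
  injective, so the induction step has no direct counterpart.
\end{remark}

\section{Polynomials Detected by Triangular Matrices}
\label{sec:triangular}

We return to arbitrary characteristic. The conclusion of
Theorem~\ref{thm:range} changes completely if $g$ is required to be
non-constant on a slightly smaller algebra than~$M_2$.

\begin{theorem}\label{thm:triangular}
  Let $g\in k\langle x_1,\ldots,x_d\rangle$ be homogeneous and not
  constant on upper triangular $2\times 2$ matrices. Then
  $r_{g-\alpha}(n)\le 1$ for all $n\ge 1$ and all $\alpha\in k$.
\end{theorem}
\begin{proof}
  Let $e\ge1$ be the degree of $g$. If $g$ is not zero on $M_1$, then
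  by homogeneity it takes the value $\alpha$ on $k^d$, and
  $r_{g-\alpha}(n)=0$. So suppose that $g$ is zero on $M_1$. There are
  commutative polynomials $\theta_1,\ldots,\theta_d$ such that, for
  $a,b,v\in k^d$,
  \[
    g\left(\begin{pmatrix}a_1&v_1\\0&b_1\end{pmatrix},\ldots,
    \begin{pmatrix}a_d&v_d\\0&b_d\end{pmatrix}\right)
    =\begin{pmatrix}0&\sum_l\theta_l(a,b)\,v_l\\0&0\end{pmatrix}.
  \]
  By hypothesis one of them, say $\theta_1$, is non-zero. Choose points
  $a^{(1)},\ldots,a^{(n)}\in k^d$ with
  $\theta_1(a^{(i)},a^{(j)})\ne 0$ for all $i\ne j$, and put
  $A_l=\diag(a^{(1)}_l,\ldots,a^{(n)}_l)$. For a matrix $U$ with zero
  diagonal we have
  \[
    g(A_1+tU,A_2,\ldots,A_d)=t\,L(U)+t^2H(U,t),
  \]
  where $L(U)_{ij}=\theta_1(a^{(i)},a^{(j)})\,U_{ij}$ and the entries
  of $H$ are polynomials in $t$ and the entries of~$U$.

  Let $\mathbf 1$ be the column vector of ones, and consider the system
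  \begin{equation}\label{eq:cm}
    L(U)+t\,H(U,t)=\mathbf 1\,w^{\mathsf T}-I
  \end{equation}
  of $n^2$ equations in the $n^2-n$ off-diagonal entries of $U$ and the
  $n$ entries of $w$. For $t=0$ this is an inhomogeneous linear system
  with invertible coefficient matrix: the diagonal equations determine
  $w$, and the others then determine $U$. By Hensel's lemma,
  \eqref{eq:cm} has a solution over $k[[t]]$. Regarding $t$ as a
  further unknown, we see that~\eqref{eq:cm} has a solution with
  $t\ne0$ over a field extension of $k$. By the Nullstellensatz it has
  such a solution over~$k$.

  For this solution put $X=(A_1+tU,A_2,\ldots,A_d)$. Then
  $g(X)+tI=t\,\mathbf 1w^{\mathsf T}$. Choose $s\in k$ with
  $s^et=-\alpha$. By homogeneity,
  \[
    g(sX)-\alpha I=s^e\big(g(X)+tI\big),
  \]
  and this matrix has rank at most one.
\end{proof}

\begin{example}
  For $g=x_1x_2-x_2x_1$ we have $\theta_1(a,b)=b_2-a_2$ and $H=0$.
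  In this case the proof produces the Calogero--Moser pairs in which
  the second matrix is diagonal.
\end{example}

\section{Conclusions and Future Work}
\label{sec:con}

We have answered Vol\v{c}i\v{c}'s question: a polynomial that is not
constant on $n\times n$ matrices has a singular value there, and in
general nothing more can be said about its minimal rank. In positive
characteristic we have also seen that being non-constant on
$2\times 2$ matrices gives no information about larger sizes beyond
what direct sums provide.

Two problems remain. The first is whether Theorem~\ref{thm:range} has
an analogue in characteristic zero. Our proof depends on Frobenius, and
our results do not exclude that over $\mathbb C$ a polynomial which is
not constant on $M_m$ reaches rank one at all sizes beyond a bound that
depends on $m$ alone.

The second is the eventual form of the question: does every
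non-constant $f$ satisfy $r_f(n)\le 1$ for all sufficiently large $n$?
Theorem~\ref{thm:triangular} confirms this for one class of
polynomials. Theorem~\ref{thm:range} shows that, in positive
characteristic, a threshold for $n$ would have to depend on more than
the least size at which $f$ is non-constant.

\end{document}
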